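\documentclass[aps,prd,notitlepage,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{A Proof of Soliton Chaos in the Bekki-Nozaki Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bekki-Nozaki equation, a non-linear Schr\"odinger equation with two external frequencies and diffusive damping, has chaotic soliton solutions.
The proof covers long periodic domains and an open range of small parameters, which includes equal forcing amplitudes.
The solutions stay close to the bright soliton for all time, while their phase slips by $\pm2\pi$ in an order that encodes an arbitrary binary sequence.
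The period map therefore has positive topological entropy, for which we give an explicit lower bound.
The argument treats the full partial differential equation and uses no numerical computation.
\end{abstract}

\maketitle

\section{Introduction}

A soliton of an integrable equation can survive weak forcing and dissipation, but its motion need not remain regular.
Evidence for chaotic motion usually comes from simulations, or from ordinary differential equations for a few soliton parameters.
Neither method controls the infinitely many radiation modes over an infinite time.

A classical example is the equation of Nozaki and Bekki~\cite{NB83,NB84},
\begin{equation}
iq_t+q_{xx}+2|q|^2q=i\eps_1e^{i\omega t}+i\eps_2e^{2i\omega t}+i\gamma q_{xx},\qquad \gamma,\omega>0 .
\label{BN}
\end{equation}
They found chaos numerically and described it by a one-soliton reduction.
Sawado, Shimazaki and Suzuki~\cite{SSS} observed that the computed solutions depend on the time step, and asked whether the chaos belongs to the equation or to its discretization.
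They supported the first alternative with a mesh-free neural network solution on $0\le t\le30$.
In this paper we prove that \eqref{BN} itself has chaotic solitons, in a regime of small parameters.

Proofs of chaos in forced partial differential equations (PDEs) go back to Holmes and Marsden~\cite{HM}, and there is a computer-assisted proof for the Kuramoto-Sivashinsky equation~\cite{WZ}.
The closest results concern perturbations of the non-linear Schr\"odinger (NLS) equation near orbits homoclinic to plane waves.
Li, McLaughlin, Shatah and Wiggins proved the persistence of homoclinic orbits~\cite{LMSW}.
Li constructed horseshoes under generic assumptions that are not verified analytically~\cite{Li99}, and developed a shadowing method for other perturbations~\cite{Li02}.
Bengel and de Rijk recently constructed pulses of a damped NLS equation with bichromatic pumping and studied their stability~\cite{BdR}.
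We know of no earlier proof of soliton chaos for \eqref{BN}.

\section{The Bekki-Nozaki Chaos}

By scaling we set $\omega=1$.
We consider even, $L$-periodic solutions on $[-L/2,L/2]$.
Equation \eqref{BN} is semilinear parabolic.
It is locally well posed in $H^1$, its solutions are smooth for $t>0$, and they depend smoothly on the data~\cite{Henry}.
Let $\mathcal P$ be the time-$2\pi$ map.
We measure the phase of the soliton against the first external force by a continuous branch of
\[
\Theta(t)=\arg q(0,t)-t+\pi/2 .
\]

\begin{theorem}
There is a set $\mathcal E\subset(0,\infty)$ of finite Lebesgue measure, and for every integer $M\ge2$ there are $\alpha,\eps_*>0$, with the following property.
Suppose that $0<\eps_1<\eps_*$, $L\notin\mathcal E$, and
\begin{equation}
\tfrac12\eps_1\le\eps_2\le2\eps_1,\qquad
\eps_1^M\le\gamma\le\tfrac14\eps_2\eps_1^{1/4},\qquad
(\log\eps_1)^2\le L\le\eps_1^{-\alpha}.
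\label{range}
\end{equation}
Put $t_*=\log(1/\eps_1)/\sqrt{2\pi\eps_1}$.
\begin{enumerate}
\item[(A)] For every $(s_i)\in\{\pm1\}^{\mathbb Z}$, equation \eqref{BN} has a solution, defined for all $t\in\mathbb R$, with
\begin{equation}
\big\|q(\cdot,t)-e^{i(t+\Theta(t)-\pi/2)}\sech x\big\|_{H^1}\le\eps_1^{1/5}.
\label{close}
\end{equation}
For this solution there are times $t_n$ and integers $j_n$, $n\in\mathbb Z$, such that $t_0\in[0,2\pi]$, $t_*\le t_{n+1}-t_n\le\frac32t_*$, and
\[
|\Theta-2\pi j_n|\le\tfrac12\ \text{ on }[t_n,t_n+t_*],\qquad
|j_{n+1}-j_n|=1,\qquad j_{3i+1}-j_{3i}=s_i .
\]
\item[(B)] The values at $t=0$ of the solutions that satisfy \eqref{close} for all $t\in\mathbb R$ form a compact $\mathcal P$-invariant set $\Lambda\subset H^1$, and
\[
h_{\rm top}(\mathcal P|_\Lambda)\ge\frac{2\sqrt{\eps_1}}{\log(1/\eps_1)} .
\]
\end{enumerate}
\end{theorem}

For each large $L\notin\mathcal E$, the conditions \eqref{range} hold on an open set of $(\eps_1,\eps_2,\gamma)$.
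The set $\mathcal E$ is defined explicitly in Lemma~\ref{nonres}.

The mechanism is as follows.
The first force makes the soliton phase move like a slow pendulum, as in the phase-locking theory of Kaup and Newell~\cite{KN}.
The second force oscillates rapidly on this time scale.
However, a small uniform background makes the soliton breathe, and the breathing beats slowly against the second force.
This beat splits the separatrices of the pendulum.
The importance of the zero-wavenumber mode was already seen by Nozaki and Bekki in a reduced model of a differently damped equation~\cite{NB86}.
Here that mode is undamped to first order, so its amplitude can drift.
We use two slips out of every three to prevent the drift.

We write $\rho=\eps_1^{1/4}$, so that $\gamma\le\rho^5$.
The notations $a\lesssim b$ and $a=\cO(b)$ mean $|a|\le L^Cb$, where $C$ depends only on $M$.
We choose $\alpha$ so small that each of the finitely many factors $L^C$ below is at most $\rho^{-1/100}$.
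A quantity $\cO(e^{-L/2})$ is called \emph{negligible}.
By \eqref{range}, it is smaller than any fixed power of $\rho$.

\section{Reduction near the Soliton}

With $q=e^{it}u$ and $F=\eps_1+\eps_2e^{it}$, equation \eqref{BN} becomes
\begin{equation}
u_t=-i\frac{\delta H}{\delta\bar u}+\gamma u_{xx},\qquad
H=\int\Big(|u_x|^2+|u|^2-|u|^4+2\Im(\bar Fu)\Big)dx .
\label{ham}
\end{equation}
In this section we reduce \eqref{ham} to a forced pendulum, with error bounds that do not grow in time.

\subsection{Linear Modes}

Write $S=\sech x$ and $T=\tanh x$.
Let $\phi>0$ be the even dnoidal solution of $\phi''=\phi-2\phi^3$ with minimal period $L$ and maximum at $0$.
On $[-L/2,L/2]$ the difference $\phi-S$ and its derivatives are negligible.
Put
\[
\cL_+=-\partial_x^2+1-6\phi^2,\qquad \cL_-=-\partial_x^2+1-2\phi^2 ,
\]
so that $\cL_-\ge0$ and $\cL_-\phi=0$.
Let $\Pi$ be the orthogonal projection onto the even functions orthogonal to $\phi$.
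On its range put $A=\Pi\cL_+$ and $B=\cL_-$.
On the line, the forms of $\cL_\pm$ with $\phi=S$ are coercive in $H^1$ on even functions orthogonal to $S$~\cite{W}.
A partition of unity with derivatives $O(1/L)$ transfers this to $A$ and $B$, uniformly for large $L$.

The operator $(f,g)\mapsto(Bg,Af)$ is self-adjoint for the energy norm $(\langle Af,f\rangle+\langle Bg,g\rangle)^{1/2}$ and has compact resolvent.
Denote its eigenvalues by $\pm\Omega_n$, with $0<\Omega_0\le\Omega_1\le\cdots$.
After adding a multiple of $\phi$ to the second components, the eigenfunctions satisfy
\[
\cL_+f_n=\Omega_ng_n,\qquad \cL_-g_n=\Omega_nf_n,\qquad \int f_ng_l=\delta_{nl}.
\]
Let $h^s$ be the sequence space with $\|z\|_s^2=\sum\Omega_n^s|z_n|^2$.
For $0\le s\le3$ the map
\begin{equation}
(z_n)\mapsto w=\sum_{n\ge0}\big(f_n\Re z_n+i\,\Pi g_n\Im z_n\big)
\label{diag}
\end{equation}
is an isomorphism $h^s\to\Pi H^s$, with bounds $\cO(1)$ in both directions.
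For $s=1$ this is coercivity.
Applying the operator above or its inverse gives $s=3$ and $s=-1$, and interpolation gives the rest.

Put $\ell=L-4$, and define $k_n\ge0$ by
\begin{equation}
k_nL-4\arctan k_n=2\pi n .
\label{kn}
\end{equation}
Then $k_0=0$, $k_{n+1}-k_n\ge2\pi/L$ and $k_n<2\pi(n+1)/L$.

\begin{lemma}\label{modes}
Up to negligible errors, uniformly in $n$,
\[
\Omega_n=1+k_n^2,\qquad f_0=\ell^{-1/2}(1-2S^2),\qquad g_0=\ell^{-1/2}.
\]
For $n\ge1$ we have $\beta_n:=\int f_n'g_n'\ge k_n^2/2$.
\end{lemma}

\begin{proof}
We use the eigenfunctions on the line~\cite{Kaup},
\[
\mathsf g=(k^2-1+2ikT)e^{ikx},\qquad \mathsf f=\mathsf g+2T'e^{ikx},\qquad \mathsf g'=ik\mathsf f .
\]
For $\phi=S$ and $\Omega=1+k^2$, substitution gives $\cL_+\mathsf f=\Omega\mathsf g$ and $\cL_-\mathsf g=\Omega\mathsf f$.
Change $T$ negligibly, keeping it odd, so that it equals $\pm1$ near $\pm L/2$.
For $k=k_n$ both functions are then periodic.
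Their real parts $f,g$ are even and solve the eigenvalue equations with $H^1$ error $\cO(e^{-L/2}\Omega^{3/2})$.

For $k=0$ we have $\int fg=\ell$ up to a negligible error.
For $k>0$, the identity $\mathsf g'=ik\mathsf f$ gives $\int\mathsf f\mathsf g=\int\mathsf f'\mathsf g'=0$.
Hence, with negligible relative errors,
\begin{align*}
2\int fg&=\Re\int\mathsf f\bar{\mathsf g}=\int(\Omega^2-2\Omega S^2)=\Omega(\Omega L-4),\\
2\int f'g'&=k\Im\int\mathsf f'\bar{\mathsf f}=k^2\int(\Omega^2+2\Omega S^2)=k^2\Omega(\Omega L+4).
\end{align*}
Moreover $\langle f,\phi\rangle$ is negligible because $\cL_-\phi=0$.
Thus $(\Pi f,\Pi g)$ is an approximate eigenvector with negligible relative error in the energy norm.
So there is an eigenvalue negligibly close to each $1+k_n^2$.

There are no other positive eigenvalues, counting multiplicity.
Indeed, the $\Omega_n^2$ are the eigenvalues of $B^{1/2}AB^{1/2}\ge B^2-4B$.
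The min-max principle gives $\Omega_n\ge(2\pi(n+1)/L)^2-C$ for large $n$.
An additional eigenvalue would force $\Omega_{n+1}\le2+k_n^2$ for large $n$, which contradicts this bound.

The spectral gaps are therefore at least $L^{-2}$.
Consequently the normalized eigenfunctions agree with the approximate ones up to negligible relative errors in $H^1$.
The quotient of the two integrals above is at least $k^2$, which proves the bound on $\beta_n$.
\end{proof}

We will see that $\gamma\beta_n$ is the damping rate of mode $n$.
Since $g_0$ is constant up to a negligible error, $\beta_0$ is negligible.

\begin{lemma}\label{nonres}
Let $\mathcal E$ consist of $(0,20]$ and of all $L>20$ for which $|k_n^2\pm k_l^2-j|<L^{-10}$ for some $n\ge l\ge0$ and some integer $1\le j\le L$.
Then $\mathcal E$ has finite measure.
For large $L\notin\mathcal E$, all $n,l\ge1$, and all integers $|j|\le L/2$,
\begin{equation}
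|\Omega_n-j|\gtrsim n^2,\qquad |\Omega_n\pm\Omega_l-j|\gtrsim|n^2\pm l^2| .
\label{div}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{kn}, $\partial_Lk_n^2=-2h(k_n^2)$, where $h(s)=s/(L-4/(1+s))$.
We have $h(0)=0$ and $h'\ge L^{-1}-(L-4)^{-2}\ge(2L)^{-1}$.
So every nonzero combination $\mu=k_n^2\pm k_l^2$ with $n\ge l$ satisfies
\[
-\partial_L\mu\ge\mu/L,\qquad \mu\ge(2\pi/L)^2(n^2\pm l^2).
\]
In an interval $[R,R+1]$, each triple $(n,l,j)$ thus excludes a set of length $O(R^{-9})$.
Only triples with $n=O(R^3)$ contribute, and there are $O(R^7)$ of them.
The resulting bound $O(R^{-2})$ is summable.

For \eqref{div}, use Lemma~\ref{modes}.
If $\mu\ge2L$, or if the integer subtracted from $\mu$ is nonpositive, the lower bound on $\mu$ suffices.
Otherwise $n^2\pm l^2\le L^3$, and the definition of $\mathcal E$ applies.
\end{proof}

\subsection{Normal Form}

As in~\cite{FGL}, we separate the mass and the phase by writing
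\begin{equation}
u=e^{i\theta}\Big(\big(\|\phi\|^2+I-\|w\|^2\big)^{1/2}\frac{\phi}{\|\phi\|}+w\Big),
\label{chart}
\end{equation}
where the norms are in $L^2$ and $w$ is given by \eqref{diag}.
Since
\[
\Im\int\bar u\,du=(\|\phi\|^2+I)\,d\theta+\sum\Im\bar z_n\,dz_n,
\]
Hamilton's equations read $\dot\theta=-H_I$, $\dot I=H_\theta$, $\dot z_n=-iH_{\bar z_n}$.
Put $y=(z_n)_{n\ge1}$ and $\Omega=\operatorname{diag}(\Omega_n)_{n\ge1}$.

We assign weight $0$ to $\theta$, weight $1$ to each $z_n$, weight $2$ to $I$, weight $4$ to $\eps_1,\eps_2$, and weight $5$ to $\gamma$.
Polynomials may have coefficients that are trigonometric polynomials in $\theta$ and $t$.
We call a polynomial \emph{admissible} if its Hamiltonian vector field is a polynomial map with bounds $\cO(1)$ on both $\mathbb R^4\times h^1$ and $\mathbb R^4\times h^3$.
Admissible polynomials are closed under Poisson brackets.
\emph{Analytic on the $h^s$ ball} means analytic and $\cO(1)$ on a complex neighborhood of radius $L^{-C}$, with $y$ measured in $h^s$, uniformly in real $\theta,t$.
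The \emph{origin} is the set where all variables of positive weight vanish.
Fix $r=12M+6$, so that $\rho^{r-6}\le\gamma^3$.

\begin{lemma}\label{NF}
There are canonical coordinates $u=U(t,m,y)$, $2\pi$-periodic in $t$, with $m=(I,\theta,\zeta)$ and $z_0=\zeta e^{-it}$, in which the Hamiltonian is
\begin{equation}
K(m)+\sum_{n\ge1}\big(\Omega_n+d_n(m)\big)|y_n|^2+H_3+R .
\label{nf}
\end{equation}
They have the following properties.
\begin{enumerate}
\item[(i)] $K$, $\sum d_n|y_n|^2$ and $H_3$ are real and admissible.
The polynomials $K$ and $d_n$ are independent of $t$ and have weight at least $4$ and $2$, respectively.
The polynomial $H_3$ is at least cubic in $y$.
Apart from the negligible term $(\Omega_0-1)|\zeta|^2$, the remainder $R$ has weight greater than $r$.
Its vector field is analytic on the $h^1$ ball.
\item[(ii)] $U=U_0+U_1y$, where $U_0\in H^3$ and the operators $U_1:h^s\to H^s$, $0\le s\le3$, are analytic functions of $(m,y)$ on the $h^0$ ball.
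For $s=0,1$, the operator $DU^{-1}:H^s\to\mathbb R^4\times h^s$ is analytic on the $h^s$ ball.
\item[(iii)] Up to terms of weight at least $2$,
\begin{equation}
e^{-i\theta}U=\phi+\sum_{n\ge0}(f_n\Re z_n+ig_n\Im z_n).
\label{tangent}
\end{equation}
For $\eps_1=\eps_2=0$, the function $e^{-i\theta}U$ depends only on $(I,z_0,y)$, and $\|U\|^2=\|\phi\|^2+I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a Birkhoff normal form which leaves the terms cubic in $y$ untouched, as in~\cite{Bambusi}.
In the chart \eqref{chart}, the part of $H$ of weight $2$ is $H_2=\sum_{n\ge0}\Omega_n|z_n|^2$.
It contains the whole term $\int|w_x|^2$.
Since $H^1$ and $H^3$ are algebras, all parts of higher weight are admissible.

At each weight $3,\dots,r$ in turn, consider the monomials of degree at most $2$ in $y$.
A monomial containing $z_0^a\bar z_0^be^{ijt}$ is kept if $j=a-b$ and its $y$ factor is $1$ or $|y_n|^2$.
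We remove all the others by the time-one flow of a generating function $\chi$.
The homological equation divides their coefficients by $j-(a-b)\Omega_0$ plus a signed sum of at most two $\Omega_n$, $n\ge1$.
Such a divisor is either negligibly close to a nonzero integer or controlled by \eqref{div}.

In an orthonormal basis of $h^s$, the operator associated with the quadratic part of $\chi$ therefore has entries $\cO((1+|n^2-l^2|)^{-1})$.
It is bounded by the Schur test, so $\chi$ is admissible.
By symmetry and interpolation, this operator is bounded on $h^s$ for all $|s|\le3$.
The homological equation expresses the bracket of $\chi$ with $H_2$ through admissible polynomials.
Taylor's formula along the flow of $\chi$ then shows that the remainder has an analytic vector field on the $h^1$ ball.
The final rotation $z_0=\zeta e^{-it}$ subtracts $|\zeta|^2$ and makes the kept terms independent of $t$.
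This proves (i).

Each flow is analytic on the $h^0$ and $h^1$ balls.
Along it, $y$ solves an affine equation whose coefficients depend only on the finite-dimensional variables, with linear part bounded on $h^s$ and inhomogeneous term in $h^3$.
Hence each flow and its inverse have the form stated in (ii).
So does \eqref{chart}, and the form is preserved by composition.

Without forcing, all generating functions are independent of $\theta$ and $t$, and so they preserve $I$.
In the new coordinates, each $z_n$ plane is invariant under the linearized NLS equation.
Its image is thus spanned by $f_n$ and $ig_n$, which gives (iii).
\end{proof}

\begin{lemma}\label{Klem}
Put $J=|\zeta|^2$, $P=I-J$ and $\psi=\theta+\arg\zeta$. Then
\begin{equation}
K=-\frac{P^2}2-\frac{J^2}{\ell}+2\pi\eps_1\sin\theta-4\eps_2\sqrt{J/\ell}\,\sin(2\theta-\psi)+K_6 ,
\label{K}
\end{equation}
where each monomial of $K_6$ either has weight at least $6$, or has weight at least $4$ and a coefficient $\cO(\rho^2)$.
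\end{lemma}

\begin{proof}
The forcing terms of weights $4$ and $5$ are found by inserting \eqref{tangent} in $2\Im(\bar F\int u)$ and keeping the part independent of $t$ and $y$.
Indeed, the step at weight $4$ changes weight $5$ only by a bracket with terms cubic in $y$.
By Lemma~\ref{modes}, up to negligible errors, we must insert
\[
\int u=e^{i\theta}\Big(\pi+\ell^{-1/2}\big[(L-2)\zeta e^{-it}-2\bar\zeta e^{it}\big]\Big).
\]
This gives the two forcing terms in \eqref{K}.

The other terms of weight at most $5$ make up a quadratic form $K_4(I,J)$.
We determine it from the Kuznetsov-Ma solution of the unforced, undamped NLS equation~\cite{KM},
\[
q=e^{2ib^2t}\left[b+\frac{p^2\cos\varpi t+i\varpi\sin\varpi t}{\sqrt{p^2+4b^2}\cosh px+2b\cos\varpi t}\right],
\qquad \varpi=p\sqrt{p^2+4b^2}.
\]
It satisfies $\int_{\mathbb R}(|q|^2-b^2)=2p$.
Take $b=\rho^2$ and $p\in\{1,1+b^2\}$.
After a negligible cutoff, it solves the periodic problem up to a negligible error, and
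\[
u=e^{i(2b^2+\varpi-1)t}\Big[S+b\big(T^2e^{-i\varpi t}-S^2e^{i\varpi t}\big)+\cO(b^2)\Big].
\]
The bracket has period $2\pi/\varpi$.
By Lemma~\ref{NF}(iii), we have $z_0=\sqrt\ell\,be^{-i\varpi t}+\cO(b^2)$, $\|y\|_1=\cO(b^2)$ and $I=2(p-1)+Lb^2+\cO(b^3)$.
Averaging the equations for $\theta$ and $\arg z_0$ over one period gives, with errors $\cO(b^3)$,
\[
-\partial_IK_4=2b^2+\varpi-1=I-J,\qquad \partial_JK_4=\varpi-1=I-J-2J/\ell .
\]
The two values of $p$ give linearly independent vectors $(I,J)$.
Hence $K_4=-\frac12(I-J)^2-J^2/\ell$, with errors $\cO(b)$ in the coefficients.
\end{proof}

\subsection{Damping of the Radiation}

In the new coordinates the dissipative term is $\gamma G$, where $G=DU^{-1}\partial_x^2U=(G^m,G^y)$.
By Lemma~\ref{NF}(ii), $G=G_0+G_1y$.
For $s=0,1$, the coefficients $G_0\in\mathbb R^4\times h^s$ and $G_1:h^{s+2}\to\mathbb R^4\times h^s$ are analytic on the $h^1$ ball.

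Since $U$ is canonical, the components of $G^m$ are symplectic pairings of $\partial_mU$ with $U_{xx}$.
Integration by parts shows that $G^m$ itself is analytic on the $h^1$ ball.
At the origin,
\begin{equation}
G^I=-2\int\phi'^2=-\tfrac43+\text{negligible}.
\label{GI}
\end{equation}
By Lemma~\ref{NF}(iii), the values of $G^y$ and of $\mathcal D=\partial_yG^y$ at the origin do not depend on $\theta$ or $t$.

\begin{lemma}\label{diss}
The $n$th diagonal $2\times2$ block of $\mathcal D$ has trace $-2\beta_n$.
For $s=0,1$ and $e$ in any one coordinate plane, $\|(\mathcal D+\Omega)e\|_s\lesssim\|e\|_s$.
At the origin, $G_1^y+\Omega:h^{s+1}\to h^s$ has norm $\cO(1)$.
\end{lemma}

\begin{proof}
Take the Lie derivative of the symplectic form $\Im\int\bar\xi_1\xi_2$ along the vector field $u_{xx}$, and evaluate it on $(f_n,ig_n)$.
In the variable $u$, the result is $\int(f_n''g_n+f_ng_n'')=-2\beta_n$.
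In canonical coordinates it is the trace of the block.

Next, $(\cL_-+\Omega_n)(g_n-f_n)=-4\phi^2f_n$ and $\cL_-\ge0$.
Hence $\Omega_n\|g_n-f_n\|_{H^s}\lesssim\Omega_n^{s/2}$.
The eigenvalue equations then give the same bound for $f_n''+\Omega_nf_n$ and for $g_n''+\Omega_ng_n$.
The only other contribution to $\mathcal De$ is $(\partial_yDU^{-1}\,e)\phi''$, which is $\cO(\|e\|_s)$ by Lemma~\ref{NF}(ii).
The last assertion follows from the Cauchy-Schwarz inequality, because $\sum\Omega_n^{-1}\lesssim1$ and $\mathcal D-G_1^y=\partial_yG_0^y$ is bounded on $h^1$.
\end{proof}

\begin{lemma}\label{rad}
There is a polynomial $y_*(t,m)$ with values in $h^3$, divisible by $\gamma$, with the following property.
A solution that starts with $y=y_*$ exists and satisfies
\begin{equation}
\|y\|_1\lesssim\gamma,\qquad \|y\|_2\lesssim1
\label{trap}
\end{equation}
for as long as $|I|\le L^2\rho^2$ and $|\zeta|\le L\rho$.
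For a smooth one-parameter family of such solutions, let a hat denote the derivative in the parameter at fixed time. Then
\begin{equation}
\frac d{dt}\|\hat y\|_1^2\le L^C\gamma\big(|\hat m|+\|\hat y\|_1\big)^2 .
\label{yvar}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf d=\operatorname{diag}(d_n)$, and let $V$ be the $y$ component of the vector field of $H_3$. Then
\begin{equation}
\dot y=-i(\Omega+\mathsf d)y+V+\gamma G^y+\cO(\gamma^3),
\label{yeq}
\end{equation}
where the last term comes from $R$ and is measured in $h^1$.

\emph{Step 1: the forced part.}
Omit $R$, and solve
\[
(\partial_t+i\Omega)y_*=-i\mathsf dy_*+V(y_*)+\gamma G^y(y_*)-\partial_my_*\cdot\dot m(y_*)
\]
weight by weight, from $5$ to $r$.
The last term raises weights by at least $2$.
So at each weight the right side is already known.
It lies in $h^1$, is divisible by $\gamma$, and has boundedly many harmonics in $t$.
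By \eqref{div} there is a solution in $h^3$.
The final residual is $\cO(\gamma^3)$ in $h^1$, and $y_*=\gamma y^{(0)}+\cO(\gamma\rho)$ with a constant vector $y^{(0)}$.

\emph{Step 2: the deviation.}
Put $v=y-y_*$ and suppose that $\|v\|_1\le2\gamma\rho^{1/2}$.
Subtracting the two equations gives
\begin{equation}
\dot v=-i(\Omega+\mathsf d)v+\gamma\mathcal Av+e,\qquad
\|e\|_0\lesssim\gamma\rho^{1/2}\|v\|_2+\gamma^3 .
\label{veq}
\end{equation}
Here $\mathcal A=\mathcal D+\mathcal W$, and $\mathcal W$ is the derivative at $y^{(0)}$ of the part of $V$ of weight $2$.
The bound on $e$ follows from
\begin{align*}
\|V(y)-V(y_*)-\gamma\mathcal Wv\|_1&\lesssim\gamma\rho\|v\|_1+\|v\|_1^2,\\
\|G^y(y)-G^y(y_*)-\mathcal Dv\|_0&\lesssim\rho\|v\|_2,\\
\|\partial_my_*\cdot(\dot m(y)-\dot m(y_*))\|_0&\lesssim\gamma^2\|v\|_1 .
\end{align*}
The operator $\mathcal W$ is Hamiltonian and bounded on $h^1$.
Thus it is bounded on $h^{-1}$ and $h^0$, and its diagonal blocks have trace zero.

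\emph{Step 3: averaging.}
Let $\mathcal A_0$ be the complex-linear diagonal part of $\mathcal A$.
By Lemma~\ref{diss}, its entries have real parts $-\beta_n$, and the blocks $a_{nl}$ of $\mathcal A-\mathcal A_0$ satisfy $\sum_n|a_{nl}|^2\lesssim1$ for every $l$.
Solve
\[
i\Omega\mathcal T-\mathcal Ti\Omega=\mathcal A_0-\mathcal A .
\]
The divisors are $\Omega_n-\Omega_l$, $n\ne l$, for the linear part and $\Omega_n+\Omega_l$ for the antilinear part.
For $0\le s\le2$ we have $(n/l)^s/|n^2\pm l^2|\le2/l$ whenever the denominator is nonzero.
So $\mathcal T$ is Hilbert-Schmidt on $h^s$, with norm $\cO(1)$.

The variable $\tilde v=v+\gamma\mathcal Tv$ satisfies \eqref{veq} with $\mathcal A_0$ in place of $\mathcal A$.
Indeed, the new error terms are $\cO((\gamma\rho^2+\gamma^2)\|v\|_2)$.
Since $d_n$ is real and $\beta_n\gtrsim\Omega_n$, we obtain
\[
\frac d{dt}\|\tilde v\|_1^2\le-L^{-C}\gamma\|\tilde v\|_2^2+L^C\gamma^3\|\tilde v\|_2 .
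\]
The right side is negative when $\|\tilde v\|_1=\gamma\rho^{1/2}$.
This value is therefore never reached, and the first bound in \eqref{trap} follows.

\emph{Step 4: the remaining bounds.}
Equation \eqref{yeq} and Lemma~\ref{diss} with $s=1$ give
\[
\frac12\frac d{dt}\|y\|_2^2\le-\gamma\|y\|_3^2+L^C\gamma\big(1+\|y\|_2+\rho\|y\|_3\big)\|y\|_3 .
\]
Since $\|y\|_2^2\le\|y\|_1\|y\|_3$, this is negative once $\|y\|_2$ exceeds a fixed power of $L$.
This completes \eqref{trap}, and the solution can be continued.
Finally, differentiate \eqref{yeq} in the parameter.
Using \eqref{trap} and Lemma~\ref{diss} with $s=0$, we find
\[
\frac12\frac d{dt}\|\hat y\|_1^2\le-\gamma\|\hat y\|_2^2+L^C\gamma\big(|\hat m|+\|\hat y\|_1+\rho\|\hat y\|_2\big)\|\hat y\|_2 .
\]
Young's inequality gives \eqref{yvar}.
\end{proof}

\subsection{Slow Equations}

Define
\[
\lambda=\sqrt{2\pi\eps_1},\qquad \tau=\lambda t,\qquad X=\theta+\frac\pi2,\qquad Y=\frac P\lambda,\qquad \nu=\frac{2J}{\ell\lambda},
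\]
\[
\eta=\frac{4\eps_2}{\lambda^{3/2}},\qquad \kappa=\frac{\gamma}{3\eps_2\lambda^{1/2}},\qquad \delta=\rho^{1/3}.
\]
Then $\eta$ is comparable to $\rho$, and \eqref{range} gives $\kappa\le\frac1{12}(2\pi)^{-1/4}<0.053$.
From now on a prime on a function of time denotes $d/d\tau$.
To follow the drift of the background, put
\[
D=\frac3{4\gamma}\big(K-K|_{\tau=0}\big),\qquad Q=D-X+X|_{\tau=0}.
\]
For a family of solutions put
\[
W=(\hat X,\hat Y),\qquad N_c^2=\hat\psi^2+\rho^{-1}\hat\nu^2+\rho^{-2}\|\hat y\|_1^2,\qquad N^2=|W|^2+N_c^2 .
\]

\begin{lemma}\label{slow}
As long as $|Y|\le3$ and $|\nu-\frac12|\le\rho^{1/2}$, solutions that start with $y=y_*$ satisfy
\begin{equation}
X'=Y+e_1,\qquad Y'=\sin X+\eta\big[\cos(2X-\psi)-\kappa\big]+e_2 ,
\label{pend}
\end{equation}
with $|e_j|\le\eta\delta$ and $|\hat e_j|\le\eta\delta N$. Moreover,
\begin{equation}
|\psi'-\tfrac12|\le\delta,\quad |\nu'|\lesssim\rho,\quad (N_c^2)'\le\delta N^2,\quad |Q'|\le\delta,\quad |\hat Q'|\le\delta N .
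\label{centre}
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{rad} applies in this region.
By the definition of $N$, an analytic function of weight at least $k$ is $\cO(\rho^k)$, and its variation is $\cO(\rho^kN)$.
Terms at least quadratic in $y$ are $\cO(\gamma^2)$, and their variations are $\cO(\gamma\rho N)$.

The pairs $(P,\theta)$ and $(J,\psi)$ are canonical.
Hence \eqref{K} and \eqref{GI} give
\begin{align*}
X'&=Y+\cO(\rho^2), & Y'&=\sin X+\eta\sqrt{2\nu}\cos(2X-\psi)-\eta\kappa+\cO(\rho^2),\\
\psi'&=\nu+\cO(\rho), & \nu'&=\cO(\rho).
\end{align*}
The variation of each error obeys the same bound multiplied by $N$.
Since $|\nu-\frac12|\le\rho^{1/2}$ and $|\hat\nu|\le\rho^{1/2}N$, we obtain \eqref{pend} and the first two bounds in \eqref{centre}.
Together with \eqref{yvar}, the same equations give $(N_c^2)'\le L^C(\rho^{1/2}+\gamma\rho^{-4})N^2\le\delta N^2$.

The function $K$ is conserved by its own Hamiltonian field.
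Also $K_I=\cO(\rho^2)$, while $K_\theta$ and $K_\zeta$ are $\cO(\rho^3)$.
Therefore
\[
\dot K=-\tfrac43\gamma K_I+\cO(\gamma\rho^3)=\tfrac43\gamma\dot\theta+\cO(\gamma\rho^3),
\]
and the error has variation $\cO(\gamma\rho^3N)$.
Dividing by $\frac43\gamma\lambda$ gives the bounds on $Q$.
\end{proof}

\section{Phase-slip Analysis for the Bekki-Nozaki Equation}

We now select solutions by cutting an arc of initial data repeatedly, as in the theory of topological horseshoes~\cite{KY}.
In this section the constants in $C$ and $O(\cdot)$ are absolute.
We first fix a small absolute constant $d>0$.
The symbol $o(1)$ refers to $\eps_1\to0$ with $d$ fixed.

The pendulum energy $E=\frac12Y^2+\cos X-1$ satisfies
\begin{align}
E'&=\eta Y\big[\cos(2X-\psi)-\kappa\big]+O(\eta\delta),\label{E}\\
\hat E'&=\eta\hat Y\big[\cos(2X-\psi)-\kappa\big]-\eta Y\sin(2X-\psi)(2\hat X-\hat\psi)+O(\eta\delta N).\label{Ehat}
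\end{align}
The separatrices are $X_\sigma=4\sigma\arctan e^\tau$, $Y_\sigma=2\sigma\sech\tau$, with $\sigma=\pm1$.
Since $e^{2iX_+}=(\sech\tau+i\tanh\tau)^4$, the relevant Melnikov-Arnold integral~\cite{Chirikov} is
\[
\int_{\mathbb R}(e^{2iX_+}-1)e^{-ik\tau}d\tau=\frac{8\pi}3\,\frac{k(k^2-2)e^{\pi k/2}}{\sinh\pi k}.
\]
Taking $k=\pm\frac12$ and integrating by parts, we get
\[
\mathcal M_\sigma(\psi_0):=\int_{\mathbb R}Y_\sigma\big[\cos(2X_\sigma-\psi_0-\tfrac\tau2)-\kappa\big]d\tau
=-2\pi(a_\sigma\cos\psi_0+\sigma\kappa),\qquad a_\sigma=\frac{7e^{\sigma\pi/4}}{24\sinh(\pi/2)} .
\]
Here $0.057<a_\sigma<0.28$, whereas $\kappa<0.053$.
Thus at consecutive multiples of $\pi$, the function $\mathcal M_\sigma$ has opposite signs and modulus at least $1/40$.
Wherever $\mathcal M_\sigma=O(d)$, we have $|d\mathcal M_\sigma/d\psi_0|\ge1/10$.

Near the saddle $(2\pi j,0)$ put $Z=X-2\pi j$ and $\xi_\pm=(Z\pm Y)/2$.
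Let $\mathcal B_j$ be the box $|\xi_\pm|\le d$.
In it $\xi_\pm'=\pm\xi_\pm+O(|Z|^3+\eta)$.
So a solution can leave the box only through a side $\xi_+=\pm d$, and it does so transversally.

We will use the following estimate twice.
Suppose that a planar function satisfies $\xi_\pm'=\pm\xi_\pm+O(d^2|\xi|+\beta)$ on $[0,s]$, where $\beta$ is constant. Then
\begin{equation}
|\xi(\tau)|\le C\big(|\xi(0)|e^{-\tau/2}+|\xi(s)|e^{-(s-\tau)/2}+\beta\big).
\label{dich}
\end{equation}
To see this, integrate $\xi_-$ forward from $0$ and $\xi_+$ backward from $s$.
Convolution with $e^{-|\tau|}$ multiplies the bracket by at most $4$, so the $d^2$ term can be absorbed.

Put $\tau_*=\lambda t_*=4\log(1/\rho)$.
By \eqref{dich} and \eqref{E}, during a stay in a box of length at most $2\tau_*$ we have $\int|Y|=O(d)$, and $E$ changes by $O(d\eta)$.
If the length is at least $\tau_*$, then $(Z,Y)=O(\eta)$ at the middle of the stay.
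Hence there is an absolute constant $C_1$ such that
\begin{equation}
|E|\le C_1d\eta\quad\text{throughout any stay whose length lies in }[\tau_*,2\tau_*].
\label{long}
\end{equation}

Consider a smooth family of solutions that start with $y=y_*$, parametrized by $a$ in a compact interval.
Suppose that they remain in the region of Lemma~\ref{slow} up to a continuous time $\tau_0(a)$.
We call the family an \emph{arc entering $\mathcal B_j$} if the following hold at time $\tau_0(a)$.
\begin{enumerate}
\item[(a)] The point $(X,Y)$ is interior to $\mathcal B_j$, with $ZY<0$ and $|E|\le3\eta$.
The oscillation of $\psi$ over the arc is at most $4$.
At the two ends, $E$ has opposite signs and $|E|\ge\eta/50$.
\item[(b)] We have $N>0$ and $\int_0^{\tau_0}N\,d\tau\le d^{-2}N(\tau_0)$.
Wherever $|E|\le C_1d\eta$, we have $|\hat E|\ge d^{-1/2}\eta N$.
\end{enumerate}

\begin{lemma}\label{slip}
Take an arc entering $\mathcal B_j$ with $|\nu-\frac12|\le\rho^{3/4}$ at entry, and let $\sigma=\pm1$.
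Then some subarc enters $\mathcal B_{j+\sigma}$ after a further time at most $\frac32\tau_*$.
Its solutions stay in $\mathcal B_j$ during the first $\tau_*$ of this time.
For each of them, $\sigma D$ increases by an amount in $[6,7]$ between the two entries.
At the new entry, the oscillation of $D$ over the subarc is at most $1$.
\end{lemma}

\begin{proof}
We follow the solutions for a time $O(\tau_*)$, either in a box or near a separatrix.
Since $|\nu'|\lesssim\rho$, Lemma~\ref{slow} applies throughout.

\emph{Step 1: choosing the exit.}
By \eqref{long}, the two end solutions leave the box in a time less than $\tau_*$, and $E$ keeps its sign along each.
If $E>0$ then $Y$ cannot vanish, and if $E<0$ then $Z$ cannot vanish.
At the exit both $Z$ and $Y$ have the sign of $\xi_+$.
Since $ZY<0$ at entry, the two ends leave through opposite sides.

The length of the stay, truncated at $2\tau_*$, is continuous in $a$.
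Where it is less than $2\tau_*$, the exit side is locally constant.
Starting from the end with exit side $\sigma$, the length must therefore reach $2\tau_*$ before the side changes.
Choose a subarc with exit side $\sigma$ on which the length stays in $[\tau_*,\tau_*+24]$ and takes both extreme values.
Let $\tau_1(a)$ be the exit time.
By (a) and \eqref{centre}, the values of $\psi(\tau_1)$ cover an interval of length at least $12-4-o(1)>2\pi$.

\emph{Step 2: the variation in the box.}
Put $N_0=N(\tau_0)$, $W_1=|W(\tau_1)|$ and $\mu=(\delta\tau_*)^{1/2}$.
Note that $\mu\tau_*\to0$.
By \eqref{centre}, $N_c\le C(N_0+\mu\sup|W|)$ during the stay.
Apply \eqref{dich} to $W$, with $\beta=\eta\sup N_c$. This gives
\[
N_c\le C(N_0+\mu W_1),\qquad
|W|\le C\big(N_0e^{-(\tau-\tau_0)/2}+W_1e^{-(\tau_1-\tau)/2}+\eta(N_0+W_1)\big).
\]
At the middle of the stay, $\hat E=Y\hat Y-\hat X\sin X=O(\eta^2(N_0+W_1))$.
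By \eqref{Ehat}, $|\hat E'|\le C\eta(|W|+|Y|N_c+\delta N)$.
Integrating from the middle to each end, we get
\[
|\hat E(\tau_0)|\le C\eta(N_0+\mu W_1),\qquad |\hat E(\tau_1)|\le C\eta(N_0+W_1).
\]
On the other hand, \eqref{long} and (b) give $|\hat E(\tau_0)|\ge d^{-1/2}\eta N_0$.
For small $d$ it follows that $0<N_0\le\mu W_1$. Hence
\begin{equation}
N_c(\tau_1)=o(W_1),\qquad |\hat E(\tau_1)|\le C\eta W_1,\qquad \int_0^{\tau_1}N\,d\tau\le CW_1 .
\label{exit}
\end{equation}

The middle bound says that $W(\tau_1)=c\,(Y,\sin X)+o(c)$ for a number $c=c(a)\neq0$, with $W_1$ comparable to $d|c|$.
Differentiating the identity $\xi_+(\tau_1)=\sigma d$ gives $d\tau_1/da=-c(1+o(1))$.
By \eqref{centre} and \eqref{exit},
\begin{equation}
\frac{d}{da}\psi(\tau_1)=-c\big(\tfrac12+o(1)\big),\qquad
\frac{d}{da}Q(\tau_1)=\int_0^{\tau_1}\hat Q'\,d\tau+Q'\frac{d\tau_1}{da}=o(c).
\label{spread}
\end{equation}

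\emph{Step 3: the slip.}
Let $-\tau_d$ be the time at which the separatrix $(X_\sigma,Y_\sigma)$ leaves $\mathcal B_0$, and put $\psi_0=\psi(\tau_1)+\tau_d/2$.
By Step 1 and \eqref{spread}, we can restrict to a subarc on which $\psi_0$ runs monotonically between two consecutive multiples of $\pi$.
By \eqref{spread}, the oscillation of $Q(\tau_1)$ on this subarc is $o(1)$.

By \eqref{long}, the exit point is within $O(\eta)$ of the separatrix.
Take $\tau_2=\tau_1+2\tau_d+1$ as the new entry time.
On the bounded interval $[\tau_1,\tau_2]$, Gronwall's inequality gives
\[
(Z,Y)=(X_\sigma,Y_\sigma)+o(1),\qquad W=c\,(X_\sigma',Y_\sigma')+o(c),\qquad N_c=o(c),
\]
with the separatrix evaluated at $\tau-\tau_1-\tau_d$.
At $\tau_2$ the solution is interior to $\mathcal B_{j+\sigma}$, with the signs required in (a).
Also $N(\tau_2)$ is comparable to $d|c|$, and $\int_0^{\tau_2}N\le C|c|\le d^{-2}N(\tau_2)$.

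Along the slip, \eqref{Ehat} becomes
\[
\hat E'=\eta c\Big\{\big(Y[\cos(2X-\psi)-\kappa]\big)'-\tfrac12Y\sin(2X-\psi)+o(1)\Big\}.
\]
Integrate this and \eqref{E}, starting from \eqref{long} and \eqref{exit}.
The boundary terms and the omitted tails of the integrals are $O(d)$, so
\[
E(\tau_2)=\eta\big(\mathcal M_\sigma(\psi_0)+O(d)\big),\qquad
\hat E(\tau_2)=\eta c\Big(-\frac12\frac{d\mathcal M_\sigma}{d\psi_0}+O(d)\Big).
\]
The first formula gives the conditions on $E$ in (a), and the oscillation of $\psi$ is $\pi+o(1)$.
Wherever $|E|\le C_1d\eta$, the second gives $|\hat E|\ge\eta|c|/30\ge d^{-1/2}\eta N$.
This completes (b).

Between the two entries, $X$ changes by $2\pi\sigma+O(d)$ and $Q$ changes by $o(1)$.
At the new entry, both $X$ and $Q$ have oscillation $o(1)$.
We apply the lemma only to families with $X|_{\tau=0}$ constant, so the assertions on $D=Q+X-X|_{\tau=0}$ follow.
\end{proof}

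The bound on the oscillation of $D$ lets us steer the undamped mode for a whole arc at once.
This use of two branches to confine a neutral variable follows the idea of a blender~\cite{BD}.

\begin{proof}[Proof of the Theorem]
At $\tau=0$ take $X=-d/2$, $\psi=0$, $\nu=\frac12$ and $y=y_*$.
Let the parameter $a=Y>0$ range over the interval on which $|E|\le\eta$.
Then $N=1+o(1)$ and $\hat E=Y\ge d/3$.
So this is an arc entering $\mathcal B_0$, with $D=0$.

Given $(s_i)_{i\ge0}$, apply Lemma~\ref{slip} repeatedly.
At step $3i$ take $\sigma=s_i$.
At steps $3i+1$ and $3i+2$ choose $\sigma$ so that $\sigma D\le0$ at some point of the current arc.
Let $\Delta$ be the maximum of $|D|$ at an entry.
A step of the first kind increases $\Delta$ by at most $7$.
Since $D$ has oscillation at most $1$, a step of the second kind replaces $\Delta$ by at most $\max(\Delta-6,8)$.
Thus $\Delta\le8$ after each block of three steps, and $\Delta\le15$ at every entry.

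By \eqref{K},
\[
K/\lambda^2=-1-E-\ell\nu^2/4+\cO(\rho).
\]
At every entry $|K-K|_{\tau=0}|\le20\gamma$ and $|E|\le3\eta$.
Therefore $\nu=\frac12+\cO(\rho)$, and the hypothesis of Lemma~\ref{slip} holds again.
The induction continues indefinitely.

The parameter intervals are compact and nested, so they have a common point.
The corresponding solution exists for all $t\ge0$ and visits the boxes in the chosen order.
By Lemma~\ref{NF} and \eqref{trap}, it is bounded in $H^2$, with $\|u-e^{i\theta}\phi\|_{H^1}\lesssim\rho$ and $\Theta=X+\cO(\rho)$.
This gives (A) for $t\ge0$, with the entry times as the $t_n$.

For a two-sided sequence, carry out the construction for $(s_{i-k})_{i\ge0}$.
Translate time by a multiple of $2\pi$ so that entry number $3k$ occurs in $[0,2\pi]$, and normalize $\Theta$ so that its level is $0$.
By the $H^2$ bound and the equation, a subsequence converges in $C_{\rm loc}(\mathbb R;H^1)$ as $k\to\infty$.
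We may assume that the entry times and the levels converge too.
All conditions in (A) pass to the limit.

The set $\Lambda$ is invariant and bounded in $H^1$.
Parabolic smoothing makes it relatively compact, and the same limiting argument shows that it is closed.
By uniform continuity there is $\varrho>0$ with the following property.
If two orbits in $\Lambda$ stay within $\varrho$ of each other at the times $0,2\pi,\dots,2\pi k$, then suitable branches of their phases differ by less than $1$ on $[0,2\pi k]$.

Suppose that these two orbits come from (A), and call the intervals $[t_n,t_n+t_*]$ plateaus.
The gaps between plateaus are shorter than the plateaus, so each plateau of one orbit meets a plateau of the other.
Plateaus that meet have the same level.
Hence no plateau meets two consecutive ones.
The zeroth plateaus meet, so the two sequences of levels agree on the time interval considered.

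Consequently, the $2^n$ choices of $s_0,\dots,s_{n-1}$ give orbits that are $\varrho$-separated within $9nt_*/(4\pi)+O(t_*)$ iterates of $\mathcal P$. Letting $n\to\infty$, we obtain
\[
h_{\rm top}(\mathcal P|_\Lambda)\ge\frac{4\pi\log2}{9t_*}>\frac{2\sqrt{\eps_1}}{\log(1/\eps_1)} . \qedhere
\]
\end{proof}

\section{Summary}

We have proved that the Bekki-Nozaki equation has solitons whose phase slips chaotically for all time, and that its period map has positive topological entropy.
In the range \eqref{range}, soliton chaos is therefore a property of the PDE, independent of any mesh, integration scheme or truncation.
The proof rests on three facts.
All radiation modes except the background are damped.
The background splits both separatrices of the phase pendulum.
The slips themselves can be used to keep the background from drifting.

The theorem is asymptotic, and we have not computed $\eps_*$.
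It does not cover the values $\eps_1=\eps_2=0.0405$, $\gamma=0.05$ used in~\cite{SSS}, and it does not assert that the chaotic set attracts nearby solutions.
We leave these two questions open.

\end{document}
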